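# Lopatin's decomposition formula by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Lopatin's decomposition formula for block partial linearizations of the pfaffian, for all tableaux and in every characteristic. The matrices are encoded in a single 2-form, which is simplified by elementary substitutions. The open paths in the formula are the terms that survive, and the closed paths come from the determinants of the substitutions.

## 1. Introduction

Amitsur's formula [A] expresses the characteristic polynomial of a sum of matrices through the characteristic polynomials of their primitive products. Lopatin's *decomposition formula* [L1, Theorem 3] extends it to block partial linearizations of the pfaffian. It is used to find generators for the invariants of quivers under classical groups [L2] and relations between orthogonal matrix invariants [L3].

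**Known proofs.** For Amitsur's formula, Reutenauer and Schützenberger [RS] gave a short proof by Lyndon words (see also [FZ]). That case involves no transposes and no open paths.

For the general formula, the only proof I know is the original one; the later papers [L2, L3, LZ] quote it. It occupies Sections 5–7 of [L1] and uses seven lemmas. It expands a multiple of the left side into traces indexed by $S_n$ and sorts the permutations into classes. It then shows that the summand is constant on each class, counts the classes, and converts traces of powers back into coefficients of characteristic polynomials.

**What is new.** The formula (Theorem 1) is Lopatin's. The new proof derives it from a normal form for 2-forms (Theorem 2), valid over any commutative ring and proved by repeating one substitution. Theorem 1 is one homogeneous component of the top exterior power of that normal form.

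The proof needs no trace expansion, no count of permutations, and no symmetric function identity. It assumes only elementary facts about determinants and exterior algebras; in particular, it does not assume Amitsur's formula. For arbitrary tableaux, it also reduces Lopatin's admissibility condition to a degree condition and gives the signs explicitly. For the two-column determinant-pfaffian, an explicit index set and signs appear in [L3].

**Sources of ideas.** The description of pfaffians by 2-forms is classical; see [CT] for its use in path formulas. The regrouping of words in Section 3 is a two-sided version of Lazard elimination [Lo, Chapter 5]. To my recollection, related regroupings are used for a different purpose in [L4]. Products over unoriented primitive loops with scalar weights are familiar from the Kac–Ward formula; see [AW]. No result from these sources is used below.

## 2. The statement

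For a square matrix $X$, define $\sigma_d(X)$ by $\det(1+zX)=\sum_d\sigma_d(X)z^d$.

**Tableaux.** Fix $n_1,\dots,n_m$ with sum $2N$. Column $i$ consists of the *cells* $(i,r)$, $1\le r\le n_i$. A *tableau* $T$ is a partition of the cells into $N$ ordered pairs (tail, head), called *arrows*. Each arrow $a$ has a label $\varphi(a)\in\{1,\dots,s\}$. There are $k_j$ arrows labelled $j$, and they all go from one column $t(j)$ to one column $h(j)$. Given $n_{t(j)}\times n_{h(j)}$ matrices $X_j$, put

$$
\operatorname{bpf}_T=\frac1{k_1!\cdots k_s!}\sum_{\pi\in S_{n_1}\times\dots\times S_{n_m}}\operatorname{sgn}(\pi)\prod_{a\in T}(X_{\varphi(a)})_{\pi(\text{tail }a),\,\pi(\text{head }a)},\tag{1}
$$

where $\pi(i,r)=\pi_i(r)$.

The group of label-preserving permutations of the arrows acts freely on the $\pi$'s. It preserves the summand, because exchanging two arrows costs two transpositions. So (1) is the sum of one term from each orbit, which is the definition in [L1]. It is an integer polynomial and makes sense over any commutative ring. The empty tableau has $\operatorname{bpf}=1$.

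Fix columns $p<q$ with $n_p=n_q=n$. Call them *inner* and the other columns *outer*.

**Walks.** An *alphabet* is a set $A$, possibly infinite, with a fixed-point-free involution $x\mapsto\bar x$ and maps $t,h:A\to\{1,\dots,m\}$ such that $t(\bar x)=h(x)$. A *walk* is a nonempty word $w=x_1\cdots x_\ell$ with

$$\{h(x_\nu),t(x_{\nu+1})\}=\{p,q\}\qquad(1\le \nu<\ell).$$

Put $t(w)=t(x_1)$ and $h(w)=h(x_\ell)$. The *reversal* of $w$ is $\bar w=\bar x_\ell\cdots\bar x_1$. The walk is

- *open* if $t(w)$ and $h(w)$ are outer;
- *closed* if $\{h(w),t(w)\}=\{p,q\}$;
- *primitive* if it is not a proper power.

Let $B(A)$ be a set of representatives of the open walks up to reversal. Let $C(A)$ be a set of representatives of the primitive closed walks up to rotation and reversal.

The alphabet of $T$ is $\{1,\dots,s,\bar1,\dots,\bar s\}$, and for it we write simply $B$ and $C$. Put $X_{\bar j}=X_j^\top$ and $X_w=X_{x_1}\cdots X_{x_\ell}$.

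**Paths.** Join $(p,r)$ to $(q,r)$ by a *link*, for each $r$. The arrows and links form a graph in which outer cells have degree 1 and inner cells have degree 2. Its components are the *open* and *closed paths* of the tableau. Reading the labels along a path, with $\bar j$ for an arrow traversed backwards, gives an open or a closed walk.

For $\xi\in S_n$, let $T^\xi$ be obtained from $T$ by moving the arrow end at $(q,r)$ to $(q,\xi(r))$, for each $r$. A pair of finitely supported functions $\beta:B\to\mathbb N$, $\gamma:C\to\mathbb N$ is *admissible* if some $\xi$ *realizes* it. This means that the paths of $T^\xi$ consist of exactly $\beta_b$ paths reading $b$ and $\gamma_c$ paths reading $c$, for $b\in B$ and $c\in C$.

In that case, let $\widetilde T^\xi$ be the following tableau on the outer columns. Each open path, oriented to read $b\in B$, becomes an arrow from its first cell to its last, with label $b$ and matrix $X_b$. (Section 5 compares this orientation convention with that of [L1].)

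**Theorem 1 (Lopatin's decomposition formula).** *Over any commutative ring,*

$$
\operatorname{bpf}_T=\sum_{(\beta,\gamma)\ \mathrm{admissible}}\operatorname{sgn}(\xi)\,\operatorname{bpf}_{\widetilde T^\xi}\prod_{c\in C}\sigma_{\gamma_c}(X_c),
$$

*where in each term $\xi$ is any permutation realizing $(\beta,\gamma)$.*

The short version [L1, Theorem 2] follows at once.

## 3. A normal form

Let $R$ be a commutative ring and let $V$ be the free $R$-module with basis $e_{i,r}$ indexed by the cells. We compute in the exterior algebra $\bigwedge V$, on which $GL(V)$ acts by algebra automorphisms. Let $e_i$ be the column vector with entries $e_{i,1},\dots,e_{i,n_i}$. Put

$$\theta=e_p^\top e_q=\sum_r e_{p,r}e_{q,r},\qquad \epsilon_p=-1,\qquad \epsilon_i=1\quad(i\ne p).$$

A *weighting* of an alphabet assigns to each letter $x$ an $n_{t(x)}\times n_{h(x)}$ matrix $M_x$ over $R$ such that

$$M_{\bar x}=-\epsilon_{t(x)}\epsilon_{h(x)}M_x^\top.\tag{2}$$

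For a walk $w=x_1\cdots x_\ell$, put

$$M_w=M_{x_1}\cdots M_{x_\ell},\qquad \omega_w=\epsilon_{t(w)}\,e_{t(w)}^\top M_w\,e_{h(w)}.$$

Since $\epsilon_p\epsilon_q=-1$, relation (2) holds for all walks. Since the generators anticommute, it gives $\omega_{\bar w}=\omega_w$. For a closed walk $c$ it gives $M_{\bar c}=M_c^\top$. Thus $\det(1-M_c)$ is invariant under reversal, and it is invariant under rotation because $\det(1-PQ)=\det(1-QP)$.

**Theorem 2.** *Let $A$ be a weighted alphabet in which only finitely many walks have $M_w\neq0$. Let $\Omega_A=\theta+\sum\omega_x$, with one summand for each pair $\{x,\bar x\}$ of letters. Then there is $g\in GL(V)$ with*

$$g(\Omega_A)=\theta+\sum_{b\in B(A)}\omega_b,\qquad (\det g)^{-1}=\prod_{c\in C(A)}\det(1-M_c).$$

*Proof.* We use induction on the number of walks with $M_w\ne0$. If $M_x=0$ for every letter with an inner end, take $g=1$. Otherwise choose a letter $x$ with $M_x\neq 0$ and, after reversing it if necessary, with $i=t(x)$ inner. Let $i'$ be the other inner column.

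*The substitution.* We have $\theta=-\epsilon_i e_i^\top e_{i'}$, so

$$\theta+\omega_x=-\epsilon_i\,e_i^\top\bigl(e_{i'}-M_xe_{h(x)}\bigr)=f(\theta),$$

where $f$ sends $e_{i'}$ to $e_{i'}-M_xe_{h(x)}$ and fixes the other columns.

If $h(x)\ne i'$, then $f$ is an elementary block operation and $\det f=1$. If $h(x)=i'$, then $x$ is a closed walk and $\det f=\det(1-M_x)$. In this case $M_x$ is nilpotent, because all powers of $x$ are walks. In both cases $f$ has an inverse $g_0$, given by

$$g_0(e_{i'})=e_{i'}+\sum_\nu M_{x^\nu}e_{h(x)},$$

where $\nu\geq1$ runs over the exponents for which $x^\nu$ is a walk. By (2), the transpose of this identity is

$$\epsilon_{i'}\,g_0(e_{i'})^\top=\epsilon_{i'}e_{i'}^\top+\sum_\nu\epsilon_{t(\bar x)}e_{t(\bar x)}^\top M_{\bar x^\nu}.$$

Let $y\notin\{x,\bar x\}$ be a letter. The word $yx$ is a walk exactly when $h(y)=i'$, and $\bar xy$ is a walk exactly when $t(y)=i'$. The last two formulas therefore give

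$$g_0(\omega_y)=\sum\omega_{\bar x^\mu yx^\nu},$$

summed over all $\mu,\nu\ge0$ for which $\bar x^\mu yx^\nu$ is a walk.

Take all these walks $\bar x^\mu yx^\nu$, for $y\notin\{x,\bar x\}$, as the letters of a new weighted alphabet $A'$. They keep their reversals, their values of $t$ and $h$, and their matrices. Since $g_0(\theta+\omega_x)=\theta$, we have shown that

$$g_0(\Omega_A)=\Omega_{A'}.$$

*The walks of $A'$.* Neither $x\bar x$ nor $\bar xx$ is a walk. So in a walk of $A$, every maximal run of letters from $\{x,\bar x\}$ is a power of $x$ or a power of $\bar x$. The only way to factor the walk into letters of $A'$ is this:

> Attach each run of $x$ to the preceding letter, and each run of $\bar x$ to the following letter.

This succeeds unless the walk begins with $x$ or ends with $\bar x$. Hence the walks of $A'$ are identified with a subset of the walks of $A$. This subset contains all open walks and does not contain $x$.

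Read cyclically, the same rule uniquely factors every closed walk, taken up to rotation, except the powers of $x$ and $\bar x$. The resulting bijection commutes with reversal and with taking powers, so it preserves primitivity. Thus, up to the choice of representatives, $B(A')=B(A)$, and $C(A')$ is $C(A)$ with the class of $x$ removed if $x$ is closed.

The alphabet $A'$ has fewer walks of nonzero weight than $A$, so induction gives a map $g'$ for $A'$. Take $g=g'g_0$. If $x$ is closed, its factor $\det(1-M_x)$ is supplied by $(\det g_0)^{-1}=\det f$. ∎

## 4. Proof of Theorem 1

Both sides are integer polynomials of multidegree $(k_1,\dots,k_s)$ in $X_1,\dots,X_s$, and so of total degree $N$. It therefore suffices to treat matrices of independent variables and to work in the multigraded ring

$$R=\mathbb Q[\text{entries of }X_1,\dots,X_s]\,/\,(\text{monomials of degree}>N).$$

Define signs

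$$\eta(j)=\epsilon_{t(j)},\qquad \eta(\bar j)=-\epsilon_{t(\bar j)},$$

and extend $\eta$ multiplicatively to walks. Then $M_w=\eta(w)X_w$ is a weighting of the alphabet of $T$, with $\omega_j=e_{t(j)}^\top X_je_{h(j)}$. Walks longer than $N$ have weight zero, so Theorem 2 applies.

**Step 1: bpf as a product of 2-forms.** Put $e_T=\prod_{a\in T}e_{\text{tail }a}\,e_{\text{head }a}$. Up to sign, this is the product of all the generators. We have

$$\prod_j\frac{\bigl(e_{t(j)}^\top X_je_{h(j)}\bigr)^{k_j}}{k_j!}=\operatorname{bpf}_T\cdot e_T.\tag{3}$$

Indeed, assign one factor of the numerator to each arrow and expand. A term chooses a generator $e_{i,\pi_i(r)}$ for each cell $(i,r)$. It vanishes unless every $\pi_i$ is a permutation, and then the generators multiply to $\operatorname{sgn}(\pi)e_T$. This gives (1). The same identity holds for every tableau, including $\widetilde T^\xi$.

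**Step 2: the top power.** A linear map acts on $\bigwedge^{2N}V$ by its determinant. The form $\theta$ involves only the $2n$ inner generators, and the $\omega_b$ involve only the $2N-2n$ outer ones. Hence Theorem 2 gives

$$\frac{\bigl(\theta+\sum_j\omega_j\bigr)^N}{N!}=\Theta\,\frac{\bigl(\sum_{b\in B}\omega_b\bigr)^{N-n}}{(N-n)!}\prod_{c\in C}\det(1-M_c),\tag{4}$$

where $\Theta=\theta^n/n!=\prod_r e_{p,r}e_{q,r}$.

Take the component of multidegree $(k_1,\dots,k_s)$. Since $\sum k_j=N$, the left side becomes (3), and we obtain

$$\operatorname{bpf}_T\cdot e_T=\sum_{(\beta,\gamma)}\Theta\prod_b\frac{\omega_b^{\beta_b}}{\beta_b!}\prod_c\sigma_{\gamma_c}(-M_c).\tag{5}$$

The sum is over the pairs satisfying the following condition.

> $(*)$ For each $j$, the list consisting of $\beta_b$ copies of each $b$ and $\gamma_c$ copies of each $c$ contains exactly $k_j$ letters from $\{j,\bar j\}$.

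The further requirement $\sum\beta_b=N-n$ follows from $(*)$: the letters have $2N-2n$ outer ends in all, two for each open walk.

**Step 3: $(*)$ is equivalent to admissibility.** An admissible pair satisfies $(*)$, because the paths of $T^\xi$ use each arrow once.

Conversely, assume $(*)$. Match the $k_j$ occurrences of $j$ or $\bar j$ in the list with the $k_j$ arrows labelled $j$, in any way, traversing the arrow backwards for $\bar j$. Each pair of consecutive letters, read cyclically in a closed walk, then joins a cell $(q,r)$ to a cell $(p,r')$. Every inner cell is used exactly once. So $\xi(r)=r'$ defines a permutation, and the paths of $T^\xi$ read the given list.

**Step 4: the sign.** Let $\xi$ be any permutation realizing $(\beta,\gamma)$. Clearly $e_{T^\xi}=\operatorname{sgn}(\xi)e_T$. We now compute $e_{T^\xi}$ path by path.

Suppose a path reads $w=x_1\cdots x_\ell$ and passes in turn through cells with generators $u_1,v_1,\dots,u_\ell,v_\ell$. The sign $\eta(x)\epsilon_{t(x)}$ is $+1$ for a forward arrow and $-1$ for a backward one. So the arrows of this path contribute

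$$\eta(w)\,(\epsilon_{t(x_1)}u_1)\,v_1\,(\epsilon_{t(x_2)}u_2)\,v_2\cdots(\epsilon_{t(x_\ell)}u_\ell)\,v_\ell .$$

At a link in row $r$ we have $v_\nu\,(\epsilon_{t(x_{\nu+1})}u_{\nu+1})=e_{p,r}e_{q,r}$, whichever way the link is crossed.

Apart from these link factors, an open path contributes $\eta(w)\epsilon_{t(w)}u_1v_\ell$. A closed path contributes $-\eta(w)$, because $u_1$ must be moved past $2\ell-1$ generators to form the last link. The link factors of all the paths multiply to $\Theta$. Therefore

$$\operatorname{sgn}(\xi)\,e_T=\kappa\,\Theta\,e_{\widetilde T^\xi},\qquad \kappa=\prod_b\bigl(\eta(b)\epsilon_{t(b)}\bigr)^{\beta_b}\prod_c\bigl(-\eta(c)\bigr)^{\gamma_c}.\tag{6}$$

The same signs occur in (5), since

$$\omega_b=\eta(b)\epsilon_{t(b)}\,e_{t(b)}^\top X_be_{h(b)},\qquad -M_c=-\eta(c)X_c.$$

By (3) for $\widetilde T^\xi$, and then by (6), the $(\beta,\gamma)$ term of (5) equals

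$$\kappa\,\Theta\,e_{\widetilde T^\xi}\operatorname{bpf}_{\widetilde T^\xi}\prod_c\sigma_{\gamma_c}(X_c)=\operatorname{sgn}(\xi)\operatorname{bpf}_{\widetilde T^\xi}\prod_c\sigma_{\gamma_c}(X_c)\cdot e_T .$$

Comparing coefficients of $e_T$ in (5) proves Theorem 1. ∎

## 5. Remarks

**Comparison with the notation of [L1].** Our $p,q$ are Lopatin's $q_1,q_2$, and our $\bar w$ is his $w^t$. Our admissible pairs are his equivalence classes of admissible quadruples. An arrow with both ends outer is an open path of length one, and passes to $\widetilde T^\xi$.

One convention needs care. In [L1], open paths are oriented by the positions of their end cells. Reversing an arrow and transposing its matrix does not change the sum in (1), so orientation can affect only the factorials in front. Paths reading $b$ and $\bar b$ must be counted as having the same label. The proof in [L1] counts them this way, in the equality $c_T^{(\pi)}=\underline\beta!$ at the end of Section 6. Our definition builds this in.

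The convention is necessary. Take dimensions $(4,2,2)$ with $p=2$ and $q=3$. Give label 1 to the arrows $(1,1)\to(2,1)$ and $(1,4)\to(2,2)$, and label 2 to $(1,2)\to(3,1)$ and $(1,3)\to(3,2)$. Both sides of Theorem 1 equal $\det(X_1\,|\,X_2)$. Oriented by position, the two open paths read $1\bar2$ and $2\bar1$, and treating these as different labels would double the right side.

**Amitsur's formula.** Let $m=2$ and let every label go from $p$ to $q$. Then $M_j=-X_j$ and there are no open walks. Identity (4) holds for any truncation degree, and it becomes

$$\det\Bigl(1+\sum_jX_j\Bigr)=\prod_c\det\bigl(1-(-1)^{|c|}X_c\bigr).$$

Here $c$ runs over the primitive words in $1,\dots,s$ up to rotation, and $|c|$ is the length of $c$.

**A product of two pfaffians.** Let $m=n=2$. Take an arrow $(p,1)\to(p,2)$ with label $y$ and matrix $Y$, and an arrow $(q,1)\to(q,2)$ with label $z$ and matrix $Z$. Then $e_T=-\Theta$, $M_{yz}=-YZ$ and $M_{y\bar z}=YZ^\top$. Identity (5) reads

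$$\operatorname{pf}(Y-Y^\top)\operatorname{pf}(Z-Z^\top)=\operatorname{tr}(YZ^\top)-\operatorname{tr}(YZ),$$

in agreement with the example in Section 8 of [L1].
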